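\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Var}{Var}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\Cb}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Sb}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\cat}[1]{\boldsymbol{\mathscr{#1}}}
\newcommand{\CV}{\cat V}
\newcommand{\CK}{\cat K}
\newcommand{\CR}{\cat R}
\newcommand{\bu}{\mathbf{Up}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\dpc}{{\sim}}
\newcommand{\ld}{\backslash}
\newcommand{\arrow}{\mathbin{\searrow}}
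\newcommand{\dotdiv}{\mathbin{\dot{-}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Short proofs of non-splitting theorems in varieties of logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two non-splitting theorems of Davey, Kowalski and Taylor. One says that no algebra splits the variety of commutative integral residuated lattices. The other says that, in a family of varieties which includes double Heyting algebras, dually pseudocomplemented Heyting algebras and regular double p-algebras, just two algebras are splitting: the chains with two and with three elements. Each proof rests on one construction and an induction on the depth of a term. The first also shows that the varieties of all, of all commutative, and of all integral residuated lattices have no splitting algebras.
\end{abstract}

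\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A subdirectly irreducible member $\A$ of a variety $\CV$ is a \emph{splitting algebra} in $\CV$ if there is a largest subvariety of $\CV$ that omits~$\A$. Every subvariety then either contains $\A$ or lies below that one, which gives a splitting of the subvariety lattice in the sense of Whitman~\cite{Whi}. The general theory is due to McKenzie~\cite{McK}. The model example in logic is the theorem of Jankov~\cite{Jan} that all finite subdirectly irreducible Heyting algebras are splitting.

Other logics behave very differently. Kracht~\cite{Kra} found almost no splittings for tense logics, and the same was shown by Wolter~\cite{Wol} for the variety $\mathsf{DH}$ of double Heyting algebras and by Kowalski and Ono~\cite{KO} for FL\textsubscript{ew}-algebras. Davey, Kowalski and Taylor~\cite{DKT} proved two further results of this kind. The first \cite[Corollary~5.20]{DKT} states that the variety $\mathsf{CIRL}$ of commutative integral residuated lattices has no splitting algebras, and that its finite members do not split any larger variety of residuated lattices either. The second \cite[Theorem~7.40 and Corollary~7.41]{DKT} concerns varieties of double Heyting algebras, or of dually pseudocomplemented Heyting algebras, that contain all fences and are closed under a gluing operation~$\arrow$. Their finite splitting algebras are exactly the chains $\mathbf 2$ and~$\mathbf 3$. It follows that these are all the splitting algebras in $\mathsf{DH}$, in the variety $\mathsf H^+$ of dually pseudocomplemented Heyting algebras, and in the variety $\mathsf{RDP}$ of regular double p-algebras.

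Our aim is to prove both results, in full generality, by much shorter arguments. We use no result of~\cite{DKT}, although we keep several of its ideas and point them out as they occur. Section~\ref{sec:split} records the little general theory that we need. In place of the Non-splitting Lemma of~\cite{DKT} and the evaluation of term-diagrams, we check directly that an identity failing in $\A$ also fails in a sufficiently good approximation to~$\A$.

In Section~\ref{sec:rl} we approximate a residuated lattice by increasing tuples of its elements, multiplied like polynomials. This replaces the iterated expansions, residuated frames, congruence computations and ultrapowers of~\cite{DKT}, and the two-element algebra is no longer a special case. The argument needs neither finiteness, commutativity nor integrality. Hence Theorem~\ref{thm:rl} also covers the varieties of all, of all commutative, and of all integral residuated lattices, which were left open in \cite[Section~5.5]{DKT}.

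In Sections~\ref{sec:dh} and~\ref{sec:fences} we prove the second result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). As in~\cite{DKT}, we string together copies of a finite ordered set and attach a fence. The difference is that we attach the fence \emph{at its middle}. Counting along the fence from both ends then deals with all ordered sets at once, so that four lemmas take the place of the twenty auxiliary results in \cite[Sections~7.2 and~7.3]{DKT}. No topology is needed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting algebras and identities}\label{sec:split}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\Var(\B)$ for the variety generated by~$\B$. Our negative results use the definition of a splitting algebra in the following familiar form.

\begin{lemma}\label{lem:split}
Let $\A$ be a splitting algebra in $\CV$ and let $\CK\subseteq\CV$. If every identity that fails in $\A$ fails in some member of $\CK$, then $\A\in\Var(\B)$ for some $\B\in\CK$.
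\end{lemma}

\begin{proof}
By Birkhoff's theorem, every variety containing $\CK$ contains~$\A$. So some $\B\in\CK$ lies outside the largest subvariety of $\CV$ omitting $\A$, and then $\A\in\Var(\B)$.
\end{proof}

All our algebras have lattice reducts, so J\'onsson's Lemma~\cite{Jon} applies: if $\B$ is finite, then every subdirectly irreducible member of $\Var(\B)$ is a homomorphic image of a subalgebra of~$\B$. Letting $\CK$ consist of the finite members of $\CV$, we recover a result of McKenzie~\cite{McK}.

\begin{corollary}\label{cor:finite}
If a variety with lattice reducts is generated by its finite members, then its splitting algebras are finite.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Residuated lattices}\label{sec:rl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{residuated lattice} $\langle A;\wedge,\vee,\cdot,\ld,/,1\rangle$ consists of a lattice, a monoid and two divisions, linked by
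\[
xy\le z \iff y\le x\ld z \iff x\le z/y .
\]
It is \emph{commutative} if its monoid is, and \emph{integral} if $1$ is its greatest element. The varieties of all, commutative, integral, and commutative integral residuated lattices are denoted by $\mathsf{RL}$, $\mathsf{CRL}$, $\mathsf{IRL}$ and $\mathsf{CIRL}$. Multiplication distributes over joins, $x\ld z$ is order-reversing in $x$ and order-preserving in $z$, and a least element, if there is one, is a multiplicative zero; see Galatos \emph{et al.}~\cite{GJKO}.

Each member $\A$ of one of these four varieties embeds into a bounded member of the same variety. Indeed, adjoin a new least element $\bot$ as a zero. If $\A$ is not integral, also adjoin a new greatest element $\top$, with $\top x=x\top=\top$ for $x\ne\bot$. Then $x\ld z$ is unchanged for $x,z\in A$, is the greatest element if $x=\bot$ or $z=\top$, and is $\bot$ in the remaining cases. The other division is symmetric.

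\subsection{Algebras of increasing tuples}
Fix a residuated lattice $\A$ with bounds $\bot$ and $\top$, and let $n\ge1$. Let $A[n]$ be the set of tuples $f=(f_0,\dots,f_{n-1})$ in $A^n$ with $f_0\le\dots\le f_{n-1}$. Give it the pointwise lattice operations, and put
\begin{equation}\label{eq:conv}
(fg)_i=\bigvee_{j+k=i}f_jg_k,\qquad
(f\ld g)_i=\bigwedge_{j<n-i}f_j\ld g_{i+j},\qquad
(g/f)_i=\bigwedge_{j<n-i}g_{i+j}/f_j .
\end{equation}
These three tuples are again increasing. The product is that of polynomials modulo $t^n$, so it is associative, and on increasing tuples it has the unit $(1,\dots,1)$. Each of the inequalities $fg\le h$, $g\le f\ld h$ and $f\le h/g$ says that $f_jg_k\le h_{j+k}$ whenever $j+k<n$. We therefore have a residuated lattice $\A[n]$.

We shall use two commutative integral residuated chains. The chain $\Cb_2$ is $1>c=c^2$. The chain $\Cb_\omega$ is $1>c>c^2>\cdots$, with $c^i\ld c^j=c^{\max(j-i,0)}$.

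\begin{definition}
Let $\Cb\in\{\Cb_2,\Cb_\omega\}$. In the direct product $\A[n]\times\Cb$, put
\[
q=\bigl((\bot,\top,\dots,\top),\,c\bigr)
\quad\text{and}\quad
B_n(\Cb)=\{x\mid x\ge 1\text{ or }x\le q\}.
\]
\end{definition}

Note that $(f,u)\le q$ if and only if $f_0=\bot$ and $u\ne1$. Hence a product lies below $q$ as soon as one of its factors does, and it follows that $B_n(\Cb)$ is a submonoid. It is also a sublattice, being the union of a filter and an ideal. Below each $x\in A[n]\times C$ there is a largest element $\kappa(x)$ of $B_n(\Cb)$: it is $x$ if $x\ge1$, and $x\wedge q$ otherwise. So the divisions $\kappa(x\ld y)$ and $\kappa(y/x)$ make $B_n(\Cb)$ into a residuated lattice $\B_n(\Cb)$. It is commutative if $\A$ is, and integral if $\A$ is.

This last step is a variant of the truncated product of~\cite{DKT}. The factor $\Cb_\omega$ is used there to treat the two-element algebra.

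\begin{lemma}\label{lem:identities}
Let $x\le1$ in $\B_n(\Cb)$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If\/ $\Cb=\Cb_2$, then $x^{n+1}=x^n$.
\item If\/ $\Cb=\Cb_\omega$, then $(x\ld x^2)^n\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n$ non-negative integers have sum less than $n$, then one of them is~$0$. Hence, by~\eqref{eq:conv},
\[
(g,v)\le q\quad\text{implies}\quad (g,v)^n=\bigl((\bot,\dots,\bot),v^n\bigr).
\]
Both claims are clear for $x=1$, so let $x=(f,u)\le q$. In case (1), $x^n$ is the least element. In case (2), write $x\ld x^2=(g,v)$. Then $v\le u\ld u^2=u<1$, which forces $(g,v)\le q$. Thus $(g,v)^n=((\bot,\dots,\bot),v^n)\le(f,u)$.
\end{proof}

\begin{lemma}\label{lem:rl-approx}
Let $\Cb\in\{\Cb_2,\Cb_\omega\}$. Every identity that fails in $\A$ fails in $\B_n(\Cb)$ for some~$n$.
\end{lemma}

\begin{proof}
For $d\ge1$, say that $(f,u)\in B_n(\Cb)$ \emph{represents $a\in A$ with margin $d$} if $f_i=a$ whenever $d\le i<n-d$. This remains true when $d$ is increased. With margin~$1$, the unit represents $1$, and $((\bot,a,\dots,a),c)$ represents~$a$.

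Assume that $(f,u)$ and $(g,v)$ represent $a$ and $b$ with margin~$d$. We claim that $(f,u)\star(g,v)$ represents $a\star b$ with margin $2d$, for each basic binary operation~$\star$. This is clear for $\wedge$ and~$\vee$. Since $\kappa$ changes no entry of a tuple other than the one with index~$0$, we may compute the remaining operations by~\eqref{eq:conv}. Let $2d\le i<n-2d$.
\begin{itemize}
\item If $j+k=i$, then $f_jg_k\le f_ig_i=ab$, with equality for $j=d$. Hence $(fg)_i=ab$.
\item If $j<n-i$, then $f_j\le f_{n-d-1}=a$ and $g_{i+j}\ge g_i=b$. So $f_j\ld g_{i+j}\ge a\ld b$, with equality for $j=d$. Hence $(f\ld g)_i=a\ld b$.
\end{itemize}
The other division is symmetric, and the claim is proved.

Now let $s$ and $t$ be terms of depth at most $r$ that take different values in $\A$ under some assignment. Put $n=2^{r+1}+1$, and replace the value of each variable by an element representing it with margin~$1$. By the claim, the values of $s$ and $t$ in $\B_n(\Cb)$ represent their values in $\A$ with margin~$2^r$. So they differ at the index~$2^r$.
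\end{proof}

\subsection{No splittings}

\begin{theorem}\label{thm:rl}
Let $\CV\in\{\mathsf{RL},\mathsf{CRL},\mathsf{IRL},\mathsf{CIRL}\}$, and let $\CR\supseteq\CV$ be a variety of residuated lattices. Then no member of $\CV$, finite or infinite, is a splitting algebra in~$\CR$. In particular, $\CV$ has no splitting algebras.
\end{theorem}

\begin{proof}
Suppose that $\Sb\in\CV$ is splitting in $\CR$, and embed it into a bounded $\A\in\CV$. The algebras $\B_n(\Cb)$ built from $\A$ belong to~$\CV$. By Lemmas~\ref{lem:split} and~\ref{lem:rl-approx}, there are $m$ and $n$ such that $\Sb\in\Var(\B_m(\Cb_2))$ and $\Sb\in\Var(\B_n(\Cb_\omega))$. The conclusions of Lemma~\ref{lem:identities} become identities on substituting $y\wedge1$ for~$x$. So every $x\le1$ in $\Sb$ satisfies
\[
x^{m+1}=x^m\quad\text{and}\quad(x\ld x^2)^n\le x.
\]
Let $a\in S$ and put $e=(a\wedge1)^m$. Then $e^2=e$, and so $1\le(e\ld e^2)^n\le e\le a$. Thus $1$ is the least element of $\Sb$, and hence a zero. This makes $\Sb$ trivial, a contradiction.
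\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double Heyting algebras and their relatives}\label{sec:dh}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An \emph{H\textsuperscript{+}-algebra}, or dually pseudocomplemented Heyting algebra, is a Heyting algebra with a unary operation $\dpc$ such that $\dpc x\le y$ if and only if $x\vee y=1$. A \emph{double Heyting algebra} is a Heyting algebra with a binary operation $\dotdiv$ such that $z\dotdiv x\le y$ if and only if $z\le x\vee y$; here we put $\dpc x=1\dotdiv x$. From now on we fix either one of the two signatures, and \emph{algebra} means an algebra of the chosen kind. We write $\neg x=x\to0$ and $\delta x=\neg\dpc x$. The map $\delta$ is order-preserving, and $\delta x\le x$ because $x\vee\dpc x=1$.

For a point $x$ of an ordered set $\X$, let $\up x=\{y\mid y\ge x\}$ and $\down x=\{y\mid y\le x\}$, and extend this notation to subsets by taking unions. The up-sets of $\X$ form an algebra $\bu(\X)$ under union and intersection, in which
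\begin{equation}\label{eq:ops}
\begin{aligned}
x\in U\to V&\iff \up x\cap U\subseteq V,\\
x\in U\dotdiv V&\iff \down x\cap U\not\subseteq V,\\
x\in\dpc U&\iff \down x\not\subseteq U.
\end{aligned}
\end{equation}
We take the following classical facts as known.
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F:birkhoff} Every finite algebra is isomorphic to $\bu(\X)$ for some finite~$\X$. For finite $\X$ and $\Y$, every bounded-lattice homomorphism $\bu(\X)\to\bu(\Y)$ is of the form $\varphi^{-1}$ for an order-preserving map $\varphi\colon\Y\to\X$ (Birkhoff; see~\cite[Chapter~5]{DP}).
\item\label{F:primes} Every algebra embeds into $\bu(\X)$, where $\X$ is its set of prime filters ordered by inclusion (Esakia~\cite{Esa}, Priestley~\cite{Pri}, and their order duals).
\item\label{F:filters} Every filter closed under $\delta$ is the class of $1$ for some congruence (Sankappanavar~\cite{San}).
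\item\label{F:rdp} The variety $\mathsf{RDP}$ is term-equivalent to the variety of double Heyting algebras that have no three-element chain of prime filters (Varlet~\cite{Var}, Katri\v{n}\'ak~\cite{Kat}).
\end{enumerate}
We identify $\mathsf{RDP}$ with the variety in~\ref{F:rdp}. For finite $\X$, then, $\bu(\X)\in\mathsf{RDP}$ if and only if $\X$ has no three-element chain.

\subsection{Generation by finite members}
The next lemma is known, and is needed only for Corollary~\ref{cor:main}. For $\mathsf{RDP}$ it is due to Adams, Sankappanavar and Vaz de Carvalho~\cite{ASV}. We include a proof by the standard method of filtration.

\begin{lemma}\label{lem:fmp}
Each of\/ $\mathsf{DH}$, $\mathsf H^+$ and $\mathsf{RDP}$ is generated by its finite members.
\end{lemma}

\begin{proof}
An identity that fails in an algebra $\A$ fails in the algebra $\bu(\X)$ given by~\ref{F:primes}. Let $\mathcal S$ be the set of values of its subterms under a refuting assignment, and let $M$ be the set of minimal points of~$\X$. Partition $X$ into finitely many blocks according to membership in $M$ and in the sets from~$\mathcal S$. The up-sets that are unions of blocks form a finite bounded distributive lattice, and so an algebra $\Lb$, with $\mathcal S\subseteq L$. If an operation of $\bu(\X)$ applied to members of $L$ yields a member of $L$, then the same operation of $\Lb$ yields the same value. Hence the identity fails in~$\Lb$.

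It remains to check that $\A\in\mathsf{RDP}$ implies $\Lb\in\mathsf{RDP}$. For blocks $P$ and $Q$, put $P<Q$ if $x<y$ for some $x\in P$ and $y\in Q$. As $\X$ has no three-element chain, this forces $P\subseteq M$ and $Q\cap M=\varnothing$. So the blocks form an ordered set $\Y$ with no three-element chain, and $\Lb\cong\bu(\Y)$.
\end{proof}

\subsection{The three-element chain}
The following result is due to Wolter~\cite{Wol} for $\mathsf{DH}$, and is \cite[Theorem~7.8]{DKT} for~$\mathsf H^+$. As in~\cite{DKT}, we find $\mathbf 3$ in a quotient of a countable power. An explicit recursion replaces the separation arguments in the dual space.

\begin{lemma}\label{lem:three}
If the identity $x\wedge\dpc x\approx0$ fails in an algebra $\A$, then $\mathbf 3\in\Var(\A)$.
\end{lemma}

\begin{proof}
Let $I=\{a\in A\mid\dpc a=1\}$. Thus $a\in I$ if and only if $a\vee y=1$ implies $y=1$. It follows that $I$ is closed under joins and contains every element of the form $x\wedge\dpc x$. Choose $a_0\in I$ with $a_0\ne0$, and define elements of $I$ by
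\[
a_{n+1}=a_n\vee(b_n\wedge\dpc b_n),\quad\text{where } b_n=\neg a_n .
\]
Put $c_n=\neg b_n$. Since $b_{n+1}=b_n\wedge\neg(b_n\wedge\dpc b_n)$, we have $b_{n+1}\wedge\dpc b_n=0$. This gives, in turn,
\[
\dpc b_n\le c_{n+1},\qquad b_n\vee c_{n+1}=1,\qquad \dpc c_{n+1}\le b_n,\qquad \delta c_{n+1}\ge c_n .
\]
Hence $\delta^nc_n\ge c_0\ge a_0>0$ for all~$n$.

Now consider $a=(a_n\mid n\in\omega)$ in $\A^\omega$. The elements $\delta^n\neg\neg a$ form a decreasing sequence, and we have just seen that none of them is~$0$. So they generate a proper filter closed under~$\delta$. By~\ref{F:filters}, $\A^\omega$ has a non-trivial quotient in which the image $\bar a$ of $a$ satisfies $\neg\neg\bar a=1$. Then $\neg\bar a=0$ and $\dpc\bar a=1$, so $\bar a\notin\{0,1\}$ and $\{0,\bar a,1\}$ is a subalgebra isomorphic to~$\mathbf 3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
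\section{Varieties containing all fences}\label{sec:fences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Maps between finite ordered sets}
An ordered set is \emph{connected} if its comparability graph is. If $\bu(\X)$ is subdirectly irreducible, then $\X$ is connected, since a disjoint union gives a direct product. The two lemmas of this subsection are standard, and we prove them for completeness.

\begin{lemma}\label{lem:embed}
Let $\Y$ be finite and connected. Then every subdirectly irreducible member of\/ $\Var(\bu(\Y))$ embeds into $\bu(\Y)$.
\end{lemma}

\begin{proof}
By J\'onsson's Lemma, it suffices to show that each subalgebra of $\bu(\Y)$ is simple. A congruence that identifies distinct elements $V$ and $W$ identifies $Y$ with the proper up-set $U=(V\to W)\cap(W\to V)$. It therefore identifies $Y$ with $\delta^rU=Y\setminus(\down\up)^r(Y\setminus U)$ for all $r$. By connectedness, this set is empty for large~$r$.
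\end{proof}

\begin{lemma}\label{lem:morphism}
Let $\X$ and $\Y$ be finite, and assume that $\bu(\X)$ embeds into $\bu(\Y)$. Then there is a map $\varphi\colon Y\to X$ such that, for all $y\in Y$,
\begin{equation}\label{eq:morphism}
\varphi(\up y)=\up\varphi(y)\quad\text{and}\quad\varphi(\min\down y)=\min\down\varphi(y).
\end{equation}
\end{lemma}

\begin{proof}
By~\ref{F:birkhoff}, the embedding is $\varphi^{-1}$ for an order-preserving map~$\varphi$. Given $x\in X$, put $U=\up x$ and $V=U\setminus\{x\}$. By~\eqref{eq:ops},
\[
x\ge\varphi(y)\iff\varphi(y)\notin U\to V\iff y\notin\varphi^{-1}U\to\varphi^{-1}V\iff x\in\varphi(\up y).
\]
If $x$ is minimal, put $W=X\setminus\{x\}$. Then
\[
x\le\varphi(y)\iff\varphi(y)\in\dpc W\iff y\in\dpc\varphi^{-1}W\iff x\in\varphi(\down y),
\]
and every point below a preimage of $x$ is again a preimage of~$x$. Hence $\min\down\varphi(y)\subseteq\varphi(\min\down y)$. For minimal $y$ this shows that $\varphi(y)$ is minimal, and the reverse inclusion follows.
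\end{proof}

\subsection{Attaching a fence at its middle}
We first recall the notions from~\cite{DKT} that occur in the theorem.

\begin{definition}
A \emph{fence} is an ordered set with $m\ge2$ points $f_1,\dots,f_m$, alternately minimal and maximal, in which distinct points are comparable exactly when they are consecutive; $f_1$ may be of either kind. A \emph{double-pointed ordered set} is a finite ordered set $\Sb$ with a chosen minimal point $\bot^\Sb$ and a chosen maximal point $\top^\Sb\ne\bot^\Sb$. Given two of them, $\Sb\arrow\T$ is their disjoint union with the single extra relation $\bot^\T<\top^\Sb$, and with chosen points $\bot^\Sb$ and~$\top^\T$.

A variety $\CV$ \emph{contains all fences} if $\bu(\F)\in\CV$ for each fence~$\F$. It is \emph{finitarily closed under $\arrow$} if $\bu(\Sb),\bu(\T)\in\CV$ implies $\bu(\Sb\arrow\T)\in\CV$, for all double-pointed $\Sb$ and~$\T$.
\end{definition}

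Throughout this subsection, $\X$ is a finite connected ordered set with $k\ge3$ points. Make it double-pointed by choosing a minimal point $\bot$ and a maximal point $\top$ with $\bot<\top$. Let $\F$ be the fence $f_1,\dots,f_{2k}$ with $f_k<f_{k+1}$, and put $\bot^\F=f_k$ and $\top^\F=f_{k+1}$. For $n\ge1$ define
\[
\Y_n=\X_1\arrow\X_2\arrow\cdots\arrow\X_n\arrow\F,
\]
where $\X_i$ is a copy of $\X$ on the set $X\times\{i\}$; see Figure~\ref{fig:Y}. Clearly $\Y_n$ is connected.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,dot/.style={draw,circle,fill=white,inner sep=1.2pt}]
\foreach \i/\x in {1/0,2/1.6,3/3.2}{
  \draw[densely dotted] (\x,0) ellipse (0.55 and 0.75);
  \node at (\x,1.05) {$\X_{\i}$};
  \node[dot] (b\i) at (\x-0.2,-0.45) {};
  \node[dot] (t\i) at (\x+0.2,0.45) {};
  \draw (b\i)--(t\i);
}
\draw (t1)--(b2) (t2)--(b3);
\foreach \i/\x/\y in {1/2.6/-1.2,2/3.2/-1.9,3/3.8/-1.2,4/4.4/-1.9,5/5.0/-1.2,6/5.6/-1.9,7/6.2/-1.2,8/6.8/-1.9}{
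  \node[dot] (f\i) at (\x,\y) {};
}
\draw (f1)--(f2)--(f3)--(f4)--(f5)--(f6)--(f7)--(f8);
\draw (t3)--(f4);
\node[left] at (f1) {$f_1$};
\node[below] at (f4) {$f_k$};
\node[above] at (f5) {$f_{k+1}$};
\node[right] at (f8) {$f_{2k}$};
\end{tikzpicture}
\caption{The ordered set $\Y_3$ when $k=4$.}\label{fig:Y}
\end{figure}

The idea of stringing copies together goes back to Kracht~\cite{Kra}; see Chen~\cite{Chen} for a recent use. The particular string $\X_1\arrow\cdots\arrow\X_n$ comes from~\cite{DKT}. The next proof is the usual argument by modal depth.

\begin{lemma}\label{lem:dh-approx}
Every identity that fails in $\bu(\X)$ fails in $\bu(\Y_n)$ for some~$n$.
\end{lemma}

\begin{proof}
Say that an up-set $U'$ of $\Y_n$ \emph{represents} an up-set $U$ of $\X$ \emph{with margin $d$} if $U'\cap X_i=U\times\{i\}$ for all $i\le n-d$. With margin $0$, the up-set $U\times\{1,\dots,n\}$ represents $U$, and the constants $\varnothing$ and $Y_n$ represent $\varnothing$ and~$X$.

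Let $y=(x,i)$ with $i<n$. The sets $\up y$ and $\down y$ lie in $X_1\cup\dots\cup X_{i+1}$. Since $\bot<\top$, the first projection maps them onto $\up x$ and $\down x$, respectively. So, by~\eqref{eq:ops}, if a basic operation is applied to representatives with margin $d$, the result represents the corresponding value in $\bu(\X)$ with margin $d+1$.

Now let $s$ and $t$ be terms of depth at most $r$ that take different values in $\bu(\X)$ under some assignment. Put $n=r+1$, and replace the value of each variable by a representative with margin~$0$. The resulting values of $s$ and $t$ differ on~$X_1$.
\end{proof}

\begin{lemma}\label{lem:middle}
The algebra $\bu(\X)$ does not embed into $\bu(\Y_n)$ for any~$n$.
\end{lemma}

\begin{proof}
Call two points of $\X$ \emph{neighbours} if one of them is minimal and lies strictly below the other, and let $N(x)$ be the set of neighbours of~$x$. The resulting graph on $X$ is connected, since comparable points lie above a common minimal point.

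Suppose that there is an embedding. Take $\varphi\colon Y_n\to X$ as in Lemma~\ref{lem:morphism}, and put $x_i=\varphi(f_i)$. By~\eqref{eq:morphism}, $\varphi$ preserves minimality and maximality. No point of $\X$ has both properties, so $x_i\ne x_{i+1}$ for all $i<2k$. Again by~\eqref{eq:morphism}, we have $N(x_i)=\varphi(\up f_i)\setminus\{x_i\}$ if $f_i$ is minimal, and $N(x_i)=\varphi(\min\down f_i)$ if $f_i$ is maximal. Only $f_k$ is comparable with a point outside~$F$. Therefore
\begin{equation}\label{eq:walk}
N(x_i)=\{x_{i-1},x_{i+1}\}\quad\text{for all } i\ne k,
\end{equation}
where the undefined terms $x_0$ and $x_{2k+1}$ are omitted.

Let $1\le j<k$. The set $\{x_1,\dots,x_j\}$ is a proper subset of $X$, so one of its points has a neighbour outside it. By~\eqref{eq:walk}, that neighbour can only be~$x_{j+1}$. Hence $x_1,\dots,x_k$ are distinct, and they exhaust~$X$. Now~\eqref{eq:walk} shows that $x_k$ has exactly one neighbour, namely~$x_{k-1}$.

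The same argument applies to the sequence $x_{2k},x_{2k-1},\dots,x_{k+1}$, and shows that $x_{k+1}$ has exactly one neighbour. But $x_k$ and $x_{k+1}$ are neighbours of each other, so they form a connected component of the graph. This contradicts $k\ge3$.
\end{proof}

\subsection{Only two splittings}

\begin{theorem}\label{thm:main}
Let $\CV$ be a subvariety of\/ $\mathsf H^+$ or of\/ $\mathsf{DH}$ that contains all fences and is finitarily closed under~$\arrow$. Then, up to isomorphism, the finite splitting algebras in $\CV$ are exactly $\mathbf 2$ and~$\mathbf 3$. If $\CV$ is generated by its finite members, then it has no other splitting algebras.
\end{theorem}

\begin{proof}
The two-element fence gives $\mathbf 3\in\CV$, and so $\mathbf 2\in\CV$. Both algebras are simple. Since $\mathbf 2$ embeds into every non-trivial algebra, the trivial variety is the largest subvariety omitting~$\mathbf 2$. The identity $x\wedge\dpc x\approx0$ fails in $\mathbf 3$, so by Lemma~\ref{lem:three} it defines the largest subvariety omitting~$\mathbf 3$. Thus $\mathbf 2$ and $\mathbf 3$ are splitting.

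Suppose that there is another finite splitting algebra. It has the form $\bu(\X)$, where $\X$ is connected and has at least three points. By the hypotheses on $\CV$, every $\bu(\Y_n)$ belongs to~$\CV$. Lemmas~\ref{lem:split} and~\ref{lem:dh-approx} give an $n$ with $\bu(\X)\in\Var(\bu(\Y_n))$. Then $\bu(\X)$ embeds into $\bu(\Y_n)$ by Lemma~\ref{lem:embed}, contrary to Lemma~\ref{lem:middle}.

The last assertion follows from Corollary~\ref{cor:finite}.
\end{proof}

\begin{corollary}\label{cor:main}
In each of\/ $\mathsf{DH}$, $\mathsf H^+$ and $\mathsf{RDP}$, the splitting algebras are exactly $\mathbf 2$ and~$\mathbf 3$.
\end{corollary}

\begin{proof}
A fence has no three-element chain, and any three-element chain in $\Sb\arrow\T$ lies within $\Sb$ or within~$\T$. So $\mathsf{RDP}$, like $\mathsf{DH}$ and $\mathsf H^+$, contains all fences and is finitarily closed under~$\arrow$. Now apply Lemma~\ref{lem:fmp} and Theorem~\ref{thm:main}.
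\end{proof}

\end{document}
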